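\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SU}{\operatorname{SU}}

\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[]{On the characters of extremal conformal field theories of rank two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tener and Wang showed that the characters of an extremal vertex operator algebra with two or three simple modules are determined by its genus and minimal energies, and they tabulated the possibilities for bounded central charge by a numerical search.
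We give a short proof of their theorem which can be checked by hand.
Uniqueness follows from the Wronskian of the characters.
The tables follow from closed formulas for the dimensions of the weight one space and of the lowest energy spaces.
No bound on the central charge is needed.
\end{abstract}

\maketitle

\section{Introduction}

The anyons of a two-dimensional topological phase form a unitary modular tensor category $\mcC$, and its edge is expected to carry a chiral conformal field theory whose representation category is $\mcC$.
This leads one to ask which vertex operator algebras (VOAs) have a given \emph{genus} $(\mcC,c)$, where $c$ is the central charge.
To keep the holomorphic theories out of this question, Tener and Wang \cite{TW} introduced \emph{extremal} VOAs, whose minimal energies $h_i$ have the largest sum that the genus permits.
We prove their main theorem in the following form, which appears below as Theorem \ref{thmMain}.

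\begin{thm}
Let $\mcC$ be a unitary modular tensor category of rank two or three.
The minimal energies of an extremal VOA of genus $(\mcC,c)$ determine its character vector, and only finitely many such vectors occur in each genus.
For every $c$, the character vector is one of those listed in Sections \ref{secTwo} and \ref{secThree}.
\end{thm}

The list consists of the characters of the series $B_{n,1}$ and $39$ other vectors.
It is the list obtained in \cite{TW} for $c\le 72$ in rank two and $c\le 48$ in rank three.
As in \cite{TW}, we do not assert that every entry is realized.

The proof in \cite{TW} rests on the theory of bijective exponents and fundamental matrices \cite{BG,Gannon}.
For each choice of $c$ and $h_i$, it normalizes a fundamental matrix numerically and tests a hundred Fourier coefficients.
Our proof uses neither that theory nor a search.
We derive one hypergeometric formula covering all cases, and read off $\dim\mcV_1$ at the cusp and the dimensions of the lowest energy spaces at $\tau=\ii$.
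The fact that $\dim\mcV_1$ is a non-negative integer then does most of the work.
What remains is excluded by a $2$-adic valuation for Ising fusion rules, and by the sign of a ratio of two Gamma values for $\frac12\SU(2)_5$ fusion rules.

Several parts of the theorem have been revisited since \cite{TW}.
Grady, Lam, Tener and Yamauchi \cite{GLTY} removed the bound on $c$ in rank two, using a recurrence for characteristic matrices to show that $\dim\mcV_1$ eventually becomes negative; see also \cite{CM}.
The Ising case falls under the much broader classification of Franc and Mason \cite{FM20}, whose proof analyzes positivity regions and the arithmetic of hypergeometric coefficients before applying a sieve.
The $\frac12\SU(2)_5$ case has Wronskian index three.
For that index, Gowdigere, Kala and Santara \cite{GKS} found fifteen candidates with $c\le 96$ by a Diophantine search, and seven of them were shown in \cite{GSS} to have admissible fusion rules.
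We know of no earlier treatment of this case for all $c$.

The tools we use are old.
The Wronskian argument comes from \cite{MMS88,Mason}.
Hypergeometric formulas for characters go back to \cite{MMS89,Naculich}, where they are also used to compute modular transformations, and they are developed in \cite{FM16,FM20,GSS}.
Our derivation of the differential equation is the classical one; compare \cite[\S2]{BH}.
The positivity of characters at $\tau=\ii$ is used in \cite{GLTY}, following a suggestion of Gannon, and our $2$-adic step is in the spirit of shadow arguments such as \cite{Hoehn}.
Our contribution is to start from the known $S$-matrix and solve for the lowest dimensions in closed form, which replaces the searches by three short arguments.

\section{Extremal VOAs, Wronskians, and hypergeometric series}

\subsection{VOAs and their modular data}\label{secData}

Throughout, $\mcV$ is a simple, self-dual, rational, $C_2$-cofinite VOA of CFT type, and $\Rep(\mcV)$ is a unitary modular tensor category of rank two or three.
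Its simple modules $M_0=\mcV,M_1,\dots$ have characters
$$
\ch M_i=q^{h_i-c/24}\,(d_i+O(q)),\qquad q=e^{2\pi\ii\tau},
$$
where $h_0=0$, $d_0=1$, and the $d_i$ are positive integers.
As in \cite{TW}, we assume that $c>0$ and that $h_i>0$ for $i>0$.

We quote two results, both of which are also inputs to \cite{TW}.
The first is modular invariance \cite{Zhu,Huang,DLN}.
The characters are holomorphic on the upper half-plane and satisfy
$$
\ch M_i(-1/\tau)=\sum_m S_{im}\ch M_m(\tau),
$$
where $S$ is the normalized $S$-matrix of $\Rep(\mcV)$.
The twists of $\Rep(\mcV)$ are $e^{2\pi\ii h_i}$, and its multiplicative central charge is $e^{\pi\ii c/4}$.

The second is the classification of unitary modular tensor categories of rank two and three \cite{RSW}.
We sort them into three types.
\begin{enumerate}
\item[(I)] The categories of the level one WZW models $A_1,A_2,G_2,F_4,E_6,E_7$.
These models have central charges $c_*=1,2,\frac{14}5,\frac{26}5,6,7$.
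Here $c\equiv c_*\pmod 8$ and $h_1\equiv h_*:=\frac{c_*+2}{12}\pmod 1$.
\item[(II)] Eight categories with Ising fusion rules.
Here $16h_1$ and $2h_2$ are odd integers and $c\equiv 8h_1\pmod 8$.
The vacuum column of $S$ is $(\frac12,\frac1{\sqrt2},\frac12)$.
\item[(III)] Two categories with $\frac12\SU(2)_5$ fusion rules.
Here $(h_1,h_2)\equiv\pm(\frac17,\frac57)\pmod 1$ and $c\equiv 8(h_1+h_2)\pmod 8$.
The vacuum column of $S$ is $\frac2{\sqrt7}(\sin\frac\pi7,\sin\frac{2\pi}7,\sin\frac{3\pi}7)$.
\end{enumerate}

For $A_2$ and $E_6$, the modules $M_1$ and $M_2$ are dual and so have the same character.
In those two cases we drop $M_2$ and replace $S$ by $\frac1{\sqrt3}\left(\begin{smallmatrix}1&2\\1&-1\end{smallmatrix}\right)$.
This leaves a vector $\bbX=(\ch M_0,\dots,\ch M_{p-1})^T$, with $p=2$ in type I and $p=3$ otherwise.

The energies $h_0,\dots,h_{p-1}$ are distinct modulo $1$, so the entries of $\bbX$ are linearly independent.
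Hence $\bbX(\gamma\tau)=\rho(\gamma)\bbX(\tau)$ for a representation $\rho$ of $\PSL(2,\Z)$ which depends only on the genus.
In particular $S^2=1$.
The vacuum row and column of $S$ are positive, and $S_{00}<1$.

\subsection{Extremality and the Wronskian}

The VOA $\mcV$ is \emph{extremal} when its Wronskian index
$$
\ell=\binom p2+\frac{pc}4-6\sum_{i=0}^{p-1}h_i
$$
is less than $6$.
By a \emph{modular vector} we mean a holomorphic function on the upper half-plane which transforms by $\rho$ and whose $q$-expansions have exponents bounded below.

\begin{lemma}\label{lemW}
Let $\bbY$ be a modular vector whose entries are non-zero, with leading exponents $a_i$.
Then $L=\binom p2-6\sum a_i$ is a non-negative integer.
The Wronskian $\det(\bbY,\bbY',\dots,\bbY^{(p-1)})$ is a power of Dedekind's $\eta$ times a non-zero modular form of level one and weight $2L$.
\end{lemma}

\begin{proof}
The Wronskian transforms with weight $p(p-1)$ and character $\det\rho$.
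The $a_i$ are distinct, so by Vandermonde's formula its leading exponent is $\sum a_i$.
The abelianization of $\PSL(2,\Z)$ has order six and is generated by $\tau\mapsto\tau+1$.
Therefore $N=6\sum a_i$ is an integer, and $\eta^{4N}$ has character $\det\rho$.
Dividing the Wronskian by $\eta^{4N}$ gives a holomorphic modular form of weight $2L$ with non-zero constant term.
\end{proof}

For $\bbY=\bbX$ we have $L=\ell$, and so $\ell\ge0$.

\begin{corollary}\label{corUnique}
If $\mcV$ is extremal, then $\bbX$ is the only modular vector with $\bbX_0=q^{-c/24}(1+O(q))$ and $\bbX_i=O(q^{h_i-c/24})$ for $i>0$.
\end{corollary}

\begin{proof}
Let $\bbY$ be the difference of two such vectors.
If all its entries were non-zero, we would have $L\le\ell-6<0$.
So some entry $\bbY_i$ vanishes.
The non-zero entries are linearly independent, so the identity $\bbY_i(-1/\tau)=\sum_m S_{im}\bbY_m(\tau)$ forces $\bbY_m=0$ whenever $S_{im}\neq0$.
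This gives $\bbY_0=0$.
Repeating the argument with $i=0$ gives $\bbY=0$.
\end{proof}

From now on $\mcV$ is extremal.
The congruences of Section \ref{secData} determine $\ell$ modulo $6$, and hence determine $\ell$.
In type I, write $c=c_*+8n$ with $n\ge0$; then $\ell\equiv4n\pmod 6$.
In type II we have $\ell=0$, and in type III we have $\ell=3$.
By Lemma \ref{lemW}, the Wronskian $W$ of $\bbX$ is a power of $\eta$ times a constant multiple of the Eisenstein series shown below.
The table also defines constants $\varepsilon$, $\lambda$ and $e_1,\dots,e_p$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|}
\hline
\text{type}&\ell&\text{factor of }W&\varepsilon&\lambda&(e_\nu)\\
\hline
\text{I}&0&1&0&-1&(0,\frac13)\\
\text{I}&2&E_4&0&-1&(0,\frac23)\\
\text{I}&4&E_4^2&0&-1&(\frac13,\frac23)\\
\text{II}&0&1&0&-1&(0,\frac13,\frac23)\\
\text{III}&3&E_6&\frac12&1&(0,\frac13,\frac23)\\
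\hline
\end{array}
$$

\subsection{Computing the characters}

Let $j=q^{-1}+744+\cdots$ be the modular invariant, and put $z=1728/j$ and $\alpha_i=h_i-\frac c{24}+\varepsilon$.
With $(x)_n=x(x+1)\cdots(x+n-1)$, define
$$
F_i(z)=\sum_{n\ge0}\frac{\prod_\nu(\alpha_i+e_\nu)_n}{\prod_m(1+h_i-h_m)_n}\,z^n,
\qquad
C_i=\frac{\prod_m\Gamma(1+h_i-h_m)}{\prod_\nu\Gamma(\alpha_i+e_\nu)},
$$
where $1\le\nu\le p$ and $0\le m\le p-1$.

\begin{proposition}\label{propFormula}
For $\tau=\ii y$ with $y>1$, and hence as $q$-series,
\begin{equation}\label{eqChar}
\ch M_i=d_i\,(j-1728)^{\varepsilon}\,j^{-\alpha_i}\,F_i(1728/j).
\end{equation}
The $C_i$ are non-zero, and for $i>0$
\begin{equation}\label{eqTop}
d_i=1728^{h_i}\,\frac{S_{i0}}{S_{00}+\lambda}\,\frac{C_0}{C_i}.
\end{equation}
In type III, every $C_i$ is positive.
\end{proposition}

\begin{proof}
\emph{Local exponents.}
At $\tau=\ii$ use the local coordinate $t=(1-z)^{1/2}$, and at $\tau=\omega:=e^{2\pi\ii/3}$ use $t=z^{-1/3}$.
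The stabilizer of the point has order $r=2$ or $3$ respectively, and it multiplies $t$ by roots of unity.
Diagonalize its action on the span of the characters, and row reduce each eigenspace.
This gives a basis of the form $t^{n_\nu}u_\nu(t^r)$, with $u_\nu(0)\ne0$ and $0\le n_1<\dots<n_p$.
The Wronskian $W$ vanishes at the point to order $\sum n_\nu-\binom p2$.

Recall that $E_6$ and $E_4$ have simple zeros on the orbits of $\ii$ and $\omega$ respectively, and no other zeros.
At $\ii$ we therefore find $(n_\nu)=(0,1)$, $(0,1,2)$ and $(0,1,3)$ in types I, II and III.
At $\omega$ we find $n_\nu=3e_\nu$, once we exclude the alternative $(n_\nu)=(0,3)$ for $\ell=4$.
In that alternative $\rho$ would kill an element of order three, so its image would have order at most two.
This is impossible because $2h_1\notin\Z$.

Put $\bbY=(j-1728)^{-\varepsilon}\bbX$ and $s=\frac12-2\varepsilon$.
Since $(j-1728)^{1/2}=E_6/\eta^{12}$, the vector $\bbY$ transforms by $\rho$ up to sign.
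The span of its entries has the following local bases, where each element is understood up to a non-vanishing holomorphic factor:
$$
z^{\alpha_i}\ \text{ at }z=0,\qquad
z^{-e_\nu}\ \text{ at }z=\infty,\qquad
1,\dots,(1-z)^{p-2},\,(1-z)^s\ \text{ at }z=1.
$$

\emph{The differential equation.}
Let $\theta=z\frac d{dz}$.
By Cramer's rule, $\bbY$ is annihilated by an operator $\theta^p+\sum_{k<p}R_k\theta^k$.
Up to sign, each $R_k$ is a $p\times p$ minor of $(\bbY,\theta\bbY,\dots,\theta^p\bbY)$ divided by $\det(\bbY,\dots,\theta^{p-1}\bbY)$.
These ratios are unchanged by a change of basis, so they are single-valued functions of $z$.
They are holomorphic for $z\neq0,1,\infty$, because $W$ has no zeros there.

Computing in the local bases shows that the $R_k$ are also holomorphic at $0$ and $\infty$.
It also shows that $x^p+\sum R_kx^k$ has roots $\alpha_i$ at $z=0$ and roots $-e_\nu$ at $z=\infty$.
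At $z=1$ the denominator has order exactly $s-p+1$.
Each numerator has order at least $s-p$, since only one basis element fails to be holomorphic.

Thus $(1-z)R_k$ is a polynomial of degree at most one, namely $R_k(0)-zR_k(\infty)$.
The equation is therefore
$$
\prod_m(\theta-\alpha_m)\,\bbY=z\prod_\nu(\theta+e_\nu)\,\bbY.
$$
Comparing coefficients in $\bbY_i=d_i\,(z/1728)^{\alpha_i}(1+O(z))$ gives \eqref{eqChar}.
The series converges for $y>1$, since there $0<z<1$.

\emph{The limit $\tau\to\ii$.}
Write $F_i=\sum A_nz^n$.
In each row of the table, $\sum e_\nu+\sum\alpha_m-p=-1-s$.
Euler's limit $(x)_n/(n!\,n^{x-1})\to1/\Gamma(x)$ therefore gives $n^{1+s}A_n\to C_i$.
We also use the Abelian theorem that $\sqrt n\,b_n\to C$ implies $\sqrt{1-z}\,\sum b_nz^n\to\sqrt\pi\,C$ as $z\uparrow1$.
With $t=\sqrt{1-z}>0$, these two facts show that $tF_i\to\sqrt\pi\,C_i$ in type III.
In types I and II they show that $F_i$ is bounded and $t\,\theta F_i\to\sqrt\pi\,C_i$.

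Expand $\bbX=X_0+X_1t+\cdots$ at $\tau=\ii$.
Then $SX_0=X_0$ and $SX_1=-X_1$.
Both vectors are non-zero, because $n_1=0$ and $n_2=1$.
Let $w$ be the vector with entries $\sqrt\pi\,d_i1728^{-\alpha_i}C_i$.
By \eqref{eqChar},
$$
X_0=\sqrt{1728}\;w\quad\text{in type III},\qquad X_1=-2w\quad\text{in types I and II}.
$$
So $w$ is an eigenvector of $S$ with eigenvalue $\lambda$.

This eigenvalue is simple, since exactly one $n_\nu$ has $(-1)^{n_\nu}=\lambda$.
As $S^2=1$, the vacuum column of $S+\lambda$ is another such eigenvector, and it has no zero entries.
Hence $C_i\neq0$ and $w_i/w_0=S_{i0}/(S_{00}+\lambda)$ for $i>0$, which is \eqref{eqTop}.
Finally, the entries of $X_0=\bbX(\ii)$ are sums of positive terms, so $C_i>0$ in type III.
\end{proof}

The second coefficient of \eqref{eqChar} for $i=0$ is
\begin{equation}\label{eqDim}
\dim\mcV_1=-984\,\varepsilon-744\,\alpha_0+1728\,\frac{\prod_\nu(\alpha_0+e_\nu)}{\prod_{m>0}(1-h_m)}.
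\end{equation}

Both formulas simplify when $p=3$.
Put
$$
u=h_1-1,\qquad v=h_2-1,\qquad B=1+\frac{8(u-v)^2-2}{uv}.
$$
The value of $\ell$ gives $c=8(h_1+h_2)-4$ in type II and $c=8(h_1+h_2)$ in type III.
Two of the three numbers $3(\alpha_0+e_\nu)$ equal $-(u+v)\pm\frac12$, and their product is $\frac18(B+31)uv$.
The third is $-\frac c8$ in type II and $\frac{28-c}8$ in type III.
Hence
\begin{equation}\label{eqDim3}
\dim\mcV_1=-cB\quad\text{(type II)},\qquad
\dim\mcV_1=4-(c-28)B\quad\text{(type III)}.
\end{equation}
By Gauss's triplication formula, $C_i$ is $27^{h_i}G_i$ times a positive constant independent of $i$, where $G_i$ is defined below.
Thus
\begin{equation}\label{eqTop3}
d_i=64^{h_i}\,\frac{S_{i0}}{S_{00}+\lambda}\,\frac{G_0}{G_i},
\qquad
G_i=\frac{\prod_m\Gamma(1+h_i-h_m)}{\Gamma(\frac12+2\varepsilon+3h_i-h_1-h_2)}.
\end{equation}

\section{Extremal characters in rank two and three}

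\subsection{Main result}

\begin{theorem}\label{thmMain}
Let $\mcC$ be a unitary modular tensor category of rank two or three, and let $\mcV$ be an extremal VOA of genus $(\mcC,c)$.
\begin{enumerate}
\item The character vector of $\mcV$ is determined by the genus and the minimal energies $h_i$.
Only finitely many such vectors occur in each genus.
\item The characters of $\mcV$ are the series \eqref{eqChar}, with $c$, $h_i$ and $d_i$ taken from one of the entries of the tables in Sections \ref{secTwo} and \ref{secThree}.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion of (1) is Corollary \ref{corUnique}.
In a fixed genus the non-vacuum $h_i$ are positive, lie in fixed classes modulo $1$, and have bounded sum because $\ell\ge0$.
So there are finitely many choices for them.

For (2) we show that $(c,h_i)$ appears in the tables.
The remaining entries are then values of \eqref{eqTop} and \eqref{eqDim}, and their evaluation is recorded next to each table.

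\smallskip
\emph{Type I.}
Here $c=c_*+8n$ and $h_1=(c+2-2\ell)/12$.
Formula \eqref{eqDim} becomes
$$
\dim\mcV_1=\frac{c(5c+22)}{10-c},\qquad
\frac{(5c-153)^2-369}{5(18-c)},\qquad
\frac{c(142-5c)}{c-14}
$$
for $n\equiv0,1,2\pmod3$ respectively, that is, for $\ell=0,4,2$.
Non-negativity forces $c<10$, $c<\frac{174}5$ and $c\le\frac{142}5$ in the three cases.
So either $n\le2$, or $n=4$ and $c_*\in\{1,2\}$.
These are the twenty entries of Section \ref{secTwo}.

\smallskip
\emph{Type II.}
Write $h_1=h$ and $h_2=k+\frac12$ with $k\in\Z_{\ge0}$, so that $c=8(h+k)$.
By \eqref{eqTop3},
\begin{align}
d_1&=-\sqrt2\cdot64^h\,
\frac{\Gamma(1-h)\,\Gamma(\frac12-k)\,\Gamma(2h-k)}{\Gamma(-h-k)\,\Gamma(1+h)\,\Gamma(\frac12+h-k)}\notag\\
&=2^{8h-\frac12}\prod_{r=0}^{k-1}\frac{(h+r+1)(h-r-\frac12)}{(r+\frac12)(2h-r-1)}.\label{eqIsing}
\end{align}
The second equality is the duplication formula when $k=0$, and it follows for all $k$ from $\Gamma(x+1)=x\Gamma(x)$.

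Since $16h$ is odd, each factor of the product has $2$-adic valuation $-4-4+1+3=-4$.
As $d_1$ is an integer, $8h-\frac12\ge4k$, and so $h>k/2$.

If $k\ge2$, then $u>0$ and $v\ge\frac32$, whence
$$
uvB=8\big(u-\tfrac{15}{16}v\big)^2+\tfrac{31}{32}v^2-2>0.
$$
By \eqref{eqDim3} this makes $\dim\mcV_1$ negative, so $k\le1$.
If $k=1$, then $h>\frac12$ gives $c\ge\frac{25}2$, and $\dim\mcV_1=c(47-2c)$ gives $c\le\frac{47}2$.
Together with $k=0$, these are the entries of Section \ref{secIsing}.

\smallskip
\emph{Type III.}
Let $h$ be the smaller of $h_1,h_2$, and let $\delta=|h_1-h_2|$.

Suppose first that $h<1$.
Write $\delta=\delta_0+N$ with $0<\delta_0<1$ and $N\in\Z_{\ge0}$.
The pair $(h,\delta_0)$ is one of
$$
(\tfrac17,\tfrac47),\quad(\tfrac57,\tfrac37),\quad(\tfrac27,\tfrac47),\quad(\tfrac67,\tfrac37),
$$
and in each case $|h-\delta_0|<\frac12$.
For the module of energy $h$, Proposition \ref{propFormula} says that
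$$
G_i=\frac{\Gamma(1+h)\,\Gamma(1-\delta)}{\Gamma(\frac32+h-\delta)}>0.
$$
But $1-\delta\in(-N,1-N)$ and $\frac32+h-\delta\in(1-N,2-N)$.
When $N\ge1$, the function $\Gamma$ has opposite signs on these two intervals.
So $N=0$, which gives the four entries with $c=\frac{48}7,\frac{104}7,\frac{64}7,\frac{120}7$.

Suppose now that $h>1$, so that $u,v>0$ and $c-28=8(u+v)-12$.
Assume that $u+v\ge\frac{20}7$, so that $c-28>8$.
Either $\delta>\frac12$ and $B>1$, or $\delta=\frac37$.
In the latter case $uv>\frac{52}{49}$, and so $B=1-\frac{26}{49uv}>\frac12$.
In both cases \eqref{eqDim3} gives $\dim\mcV_1<0$, which is impossible.

Six pairs have $u+v<\frac{20}7$, and \eqref{eqDim3} gives
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|cccccc|}
\hline
\{7u,7v\}&\{1,5\}&\{2,6\}&\{5,8\}&\{6,9\}&\{1,12\}&\{2,13\}\\
\hline
\dim\mcV_1&40&14&3&\frac43&-206&-\frac{2252}{13}\\
\hline
\end{array}
$$
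Only the first three are possible.
They are the entries with $c=\frac{160}7,\frac{176}7,\frac{216}7$ in Section \ref{secSeven}.
\end{proof}

\begin{remark}
In the ranges considered in \cite{TW}, the values of $(c,h_i)$ below are exactly the ones found there, counting the models $B_{n,1}$ named beneath their tables.
Each of their entries is by construction a modular vector with those leading exponents and vacuum coefficient $1$.
By Corollary \ref{corUnique} it is the character vector \eqref{eqChar} of any realization.
Thus Theorem \ref{thmMain} contains \cite[Thm.~3.1]{TW}.

The comparison reveals some misprints in the November 2016 version of those tables.
For $\Z/3\Z$ fusion rules, each non-vacuum entry printed there is $\ch M_1+\ch M_2$, which is twice the character.
The non-vacuum entries for $B_{25,1}$ should have leading coefficients $2^{25}$ and $51$.
A leading power of $q$ is misprinted in the rows for $c=\frac{106}5$, $B_{12,1}$ and $B_{19,1}$.
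\end{remark}

\subsection{Candidates with two distinct characters}\label{secTwo}

Each cell gives the pair $(\dim\mcV_1,\,d_1)$.
The rows $A_2$ and $E_6$ have rank three, with $\ch M_2=\ch M_1$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|c|}
\hline
&&&c=c_*&c=c_*+8&c=c_*+16&c=c_*+32\\
\mcC&c_*&h_*&h_1=h_*&h_1=h_*&h_1=h_*+1&h_1=h_*+2\\
&&&\ell=0&\ell=4&\ell=2&\ell=4\\
\hline
A_1&1&\frac14&(3,\,2)&(251,\,2)&(323,\,1632)&(3,\,565760)\\
A_2&2&\frac13&(8,\,3)&(256,\,3)&(234,\,2187)&(1,\,767637)\\
G_2&\frac{14}5&\frac25&(14,\,7)&(262,\,7)&(188,\,4794)&\\
F_4&\frac{26}5&\frac35&(52,\,26)&(300,\,26)&(106,\,15847)&\\
E_6&6&\frac23&(78,\,27)&(326,\,27)&(88,\,16038)&\\
E_7&7&\frac34&(133,\,56)&(381,\,56)&(69,\,32384)&\\
\hline
\end{array}
$$
The column $c=c_*$ is realized by the WZW models, so there \eqref{eqTop} equals the familiar dimension of the lowest energy space.
By $\Gamma(x+1)=x\Gamma(x)$, the values of $d_1$ in the next three columns are this dimension multiplied by
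$$
1,\qquad
\frac{432\,(c_*+4)(c_*+16)}{(c_*+2)(c_*+14)},\qquad
\frac{432^2\,(c_*+4)(c_*+12)(c_*+16)(c_*+24)}{(c_*+2)(c_*+14)^2(c_*+26)}.
$$

\subsection{Candidates with three distinct characters}\label{secThree}

\subsubsection{Ising fusion rules}\label{secIsing}

In both rows $c\in\frac12+\Z$.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|c|}
\hline
c&h_1&h_2&\dim\mcV_1&d_1&d_2\\
\hline
c\ge\frac12&\frac c8&\frac12&c(2c-1)&2^{c-1/2}&2c\\
\frac{25}2\le c\le\frac{47}2&\frac c8-1&\frac32&c(47-2c)&2^{c-23/2}\,c&\frac83\,c(c-8)(28-c)\\
\hline
\end{array}
$$
The values of $d_1$ are \eqref{eqIsing}.
Those of $d_2$ come from \eqref{eqTop3}, where all the Gamma functions cancel by $\Gamma(x+1)=x\Gamma(x)$.
The first row is realized by $B_{n,1}$ with $c=n+\frac12$, where $n=0$ and $n=1$ stand for the Ising model and $\SU(2)_2$.

\subsubsection{$\frac12\SU(2)_5$ fusion rules}\label{secSeven}

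The first four rows belong to one category and the last three to its complex conjugate.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|}
\hline
c&h_1&h_2&\dim\mcV_1&d_1&d_2\\
\hline
48/7&1/7&5/7&78&1&55\\
104/7&8/7&5/7&188&725&44\\
160/7&8/7&12/7&40&285&27170\\
216/7&15/7&12/7&3&260623&11495\\
\hline
64/7&6/7&2/7&136&117&3\\
120/7&6/7&9/7&156&78&2108\\
176/7&13/7&9/7&14&50922&782\\
\hline
\end{array}
$$
Here $S_{i0}/(S_{00}+1)$ equals $\sin\frac\pi7/\sin\frac{3\pi}7$ for $i=1$ and $\sin\frac\pi7/\sin\frac{2\pi}7$ for $i=2$.
To evaluate \eqref{eqTop3} in the first row of each block, apply the duplication formula to the denominators of $G_0$ and $G_i$.
This cancels $64^{h_i}$, and the reflection formula then cancels the sines.
For example, at $c=\frac{48}7$,
$$
d_1=\frac{\sin\frac\pi7}{\sin\frac{3\pi}7}\cdot
\frac{\Gamma(\frac17)\Gamma(\frac67)}{\Gamma(\frac37)\Gamma(\frac47)}=1.
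$$
Each later row is obtained from the one above it by raising one energy $x$ to $x+1$ and keeping the other energy $y$.
By \eqref{eqTop3}, this multiplies the dimensions belonging to $x$ and $y$ by
$$
\frac{64\,(x+y-\frac12)(\frac32+2x-y)(\frac52+2x-y)}{x(1+x)(1+x-y)}
\qquad\text{and}\qquad
\frac{(x+y-\frac12)(y-x)}{x(\frac12+2y-x)}
$$
respectively.

\end{document}
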